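\documentstyle[prl,aps,twocolumn]{revtex}
\draft
\begin{document}
\title{Direction and Reversals of the Drift Induced by Skewed White Noise in Symmetric Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study an overdamped particle in a periodic potential, driven by thermal noise and by unbiased white noise made of kicks. The direction of the current is governed by the two tails of the kick distribution. If one tail exceeds the other by a fixed factor, then above an explicit temperature the current has the same sign in every symmetric potential. If the tails cross, a symmetric potential can reverse the current any number of times as its strength is raised. For kicks of zero mean we determine all curves of current against strength that can be approximated. For bounded kicks we find exactly which noises fix the direction at all temperatures. No expansion in moments is used.
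\end{abstract}

A force that averages to zero can transport a particle if it keeps the particle out of equilibrium. White noise can do so even in a potential with mirror symmetry, provided the noise is skewed. This was shown by exact solution for exponentially distributed kicks of one sign \cite{lbh,ckl}, and by Lahiri \cite{lahiri} for kicks of both signs. From simulations and a truncated moment expansion, Lahiri concluded that a dominant third moment sets the direction of the current, and that a dominant fifth moment produces a reversal as the potential is made stronger. Later work has treated further kick distributions and the limits of weak or rare kicks \cite{lch,pdcs,bialas,bhs}. We know of no criterion that takes a general kick distribution and says whether the direction is fixed by the noise or can be changed by the potential.

Here we prove that
(1) the range of currents that a given noise can drive, over all potentials, is given by a simple formula that does not involve the temperature;
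(2) if the right tail of the kicks exceeds the left tail by a fixed factor, then above an explicit temperature the current is positive in {\em every} nonconstant symmetric potential, whatever its depth, shape and period;
(3) if the tails cross, then with the kicks held fixed the current can follow any continuous function of the potential strength within an explicit band, and for kicks of zero mean this band is exact;
(4) at zero temperature a symmetric potential with one well per period can drive the particle against all the odd moments of the noise, and it does so for Lahiri's two-kick noise with arbitrarily short kicks.
Together these give a complete alternative for bounded kicks: {\em unless the kicks are symmetric or all of one sign, symmetric potentials carry currents of both signs} at suitable temperatures.

The role of the tails is easy to see for a particle at the bottom of a deep well whose barriers lie a distance $y$ away on each side. It escapes to the right when it receives a kick longer than $y$ in that direction, and likewise to the left. The difference of these two rates may change sign with $y$, while a moment records only a weighted average of it. The difficulty is to control potentials for which no such picture is available.

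We take the mobility to be one and write
\begin{equation}
\dot x = F(x)+\sum_i y_i\,\delta(t-t_i)-m+\sqrt{2D}\,\xi(t).
\label{model}
\end{equation}
Here $F=-V'$, and a potential $V$ always means a smooth function of period $\ell$. It is symmetric if $V(-x)=V(x)$. The noise $\xi$ is standard Gaussian white noise and $D\ge0$ is the temperature. Kicks with size in $dy$ arrive independently at Poisson times with rate $\nu(dy)$, where $\nu$ is a finite nonzero measure on $y\ne0$. We put
\[
\mu_n=\int y^n\,\nu(dy),\qquad M_n=\int |y|^n\,\nu(dy),
\]
and assume $M_3<\infty$. The constant $m=\mu_1$ removes the bias of the noise. The two-kick model of Ref.~\cite{lahiri}, in the limit of a short time step at fixed kick rate, has $D=0$ and
\begin{equation}
y=-b\ \mbox{ at rate }2\lambda,\qquad y=2b\ \mbox{ at rate }\lambda .
\label{twokick}
\end{equation}
For it $m=0$ and $\mu_3,\mu_5,\ldots$ are all positive.

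For $y>0$ let $T_+(y)$ and $T_-(y)$ be the rates of kicks longer than $y$ to the right and to the left. Set
\[
\Delta=T_+-T_-,\qquad S=T_++T_- .
\]
Then $M_n=n\int_0^\infty y^{n-1}S\,dy$, and $\mu_n=n\int_0^\infty y^{n-1}\Delta\,dy$ for odd $n$. We say that the tails cross if $\Delta$ takes both signs. Since $\int_0^\infty\Delta\,dy=m$, the tails of any asymmetric $\nu$ with $m=0$ cross. We join the tails into one function, $K(y)=T_+(y)$ and $K(-y)=-T_-(y)$ for $y>0$, and define
\[
K_\ell(y)=\sum_{j=-\infty}^{\infty}K(y+j\ell),\qquad
H_\ell(y)=\frac{K_\ell(y)+K_\ell(-y)}{2}.
\]
For $|y|\le\ell/2$ the monotonicity of the tails gives
\begin{equation}
|K_\ell(y)-K(y)|\le\sum_{j\ge1}S\left((j-{\textstyle\frac12})\ell\right)\le\frac{2M_1}{\ell}.
\label{longperiod}
\end{equation}
So $H_\ell(y)$ tends to $\Delta(|y|)/2$ for long periods. Both $K_\ell$ and $H_\ell$ are bounded and have at most countably many discontinuities. Their suprema and infima will always be taken over points of continuity.

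The current $J$ is the mean velocity divided by $\ell$. For every starting point and every $t$,
\begin{equation}
\left|\langle x(t)-x(0)\rangle-\ell Jt\right|\le\ell .
\label{rotation}
\end{equation}
The argument is the one used for the rotation number of a circle map. Trajectories driven by the same noise never cross, and shifting the starting point by $\ell$ shifts the whole trajectory by $\ell$. The mean displacement therefore varies by at most $\ell$ with the starting point. Its average over a stationary distribution on the circle is $t\langle F\rangle=\ell Jt$, which gives Eq.~(\ref{rotation}). At fixed $t$ the mean displacement is continuous in $D\ge0$ and in $F$ (in the $C^1$ norm), by Gronwall's inequality. By Eq.~(\ref{rotation}), so is $J$.

We now turn to the stationary state. For $D>0$ it is unique and has a smooth positive density $P$, normalized on one period \cite{fnreg}. For smooth periodic $f$,
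\[
\int[f(x+y)-f(x)]\,\nu(dy)=\int K(y)f'(x+y)\,dy ,
\]
and $\int K\,dy=m$. The stationary master equation can thus be integrated once, giving
\begin{equation}
J=FP-DP'+{\cal K}P,
\label{flux}
\end{equation}
where
\[
{\cal K}f(x)=\int_{-\infty}^{\infty}K(y)\,[f(x-y)-f(x)]\,dy .
\]
Integration over a period confirms that the constant in Eq.~(\ref{flux}) is $J$. From here on, integrals over positions run over one period.

Following Ref.~\cite{lahiri} we divide by $P$ and integrate, but we do not truncate ${\cal K}$. The terms containing $F$ and $D$ drop out, and
\begin{equation}
J=\frac1Z\int_0^\ell K_\ell(y)\,[R(y)-\ell]\,dy ,
\label{exact1}
\end{equation}
with
\[
R(y)=\int\frac{P(x-y)}{P(x)}\,dx,\qquad Z=\int\frac{dx}{P(x)} .
\]
Expanding $R$ to second order in $y$ gives Lahiri's rule that $J$ has the sign of $\mu_3$. The unexpanded formula gives our first result.

{\em Result 1. Fix $\nu$, $\ell$ and $D\ge0$. The closure of the set of currents in all potentials of period $\ell$, symmetric or not, is the interval
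\[
\left[\,\min(0,\inf K_\ell),\ \max(0,\sup K_\ell)\,\right].
\]
If all kicks are to the right and $D>0$, then $J>0$ in every nonconstant potential.}

Let $D>0$. The logarithm of $P(x-y)/P(x)$ has zero integral, so Jensen's inequality gives $R(y)\ge\ell$, with equality only if $y$ is a period of $P$. Also $\int_0^\ell R\,dy=Z$. The weight $(R-\ell)/Z$ in Eq.~(\ref{exact1}) is therefore nonnegative and has total mass below one, which proves the bounds. If $V$ is not constant then neither is $P$, by Eq.~(\ref{flux}), so $R>\ell$ outside a discrete set. This proves the last assertion.

To see that the bounds are sharp, choose any smooth positive density $P$. Define $J$ by Eq.~(\ref{exact1}) and then $F$ by Eq.~(\ref{flux}). This $F$ has zero integral, so it comes from a potential, whose stationary density is $P$. Take $P$ very large on a short interval around $0$ and very small on a short interval around a continuity point $y_0$ of $K_\ell$, so that $P$ concentrates at $0$, $1/(ZP)$ concentrates at $y_0$, and $Z\to\infty$. Then $J\to K_\ell(y_0)$. Scaling the potential down to zero gives the intermediate values. The case $D=0$ follows by continuity, since at fixed $P$ the current is independent of $D$ and $F$ converges as $D\to0$.

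By Eq.~(\ref{longperiod}), any noise with kicks of both signs can thus be made to drive the particle either way, at any temperature, by a suitable ratchet. Symmetric potentials are more constrained, and to see this we need a second identity.

Let $V$ be symmetric and $D>0$. Let $Q$ be the stationary density in the inverted potential $-V$, with the same noise, and let $\tilde J$ be its current:
\begin{equation}
\tilde J=-FQ-DQ'+{\cal K}Q .
\label{dualflux}
\end{equation}
Put $\bar Q(x)=Q(-x)$. Since $F$ is odd, Eq.~(\ref{dualflux}) at $-x$ reads $\tilde J=F\bar Q+D\bar Q'+{\cal K}^\dagger\bar Q$, where ${\cal K}^\dagger$ is the adjoint of ${\cal K}$. Multiplying by $P$, integrating by parts and using Eq.~(\ref{flux}) gives $\tilde J=J$. This is an instance of a known duality \cite{duality}.

Now multiply Eq.~(\ref{flux}) by $Q$ and Eq.~(\ref{dualflux}) by $P$, and add. The force cancels:
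\begin{equation}
J\,(P+Q)=-D\,(PQ)'+Q\,{\cal K}P+P\,{\cal K}Q .
\label{pair}
\end{equation}
Integrating over a period,
\begin{equation}
J=\int\!\!\int H_\ell(x-z)\,Q(x)P(z)\,dx\,dz-m\int PQ\,dx .
\label{exact2}
\end{equation}
When the right tail dominates, the two terms of Eq.~(\ref{exact2}) compete. The kicks push to the right and the compensating force $-m$ pulls to the left. The next result says when the kicks must win.

{\em Result 2. Suppose that $T_-(y)\le r\,T_+(y)$ for all $y>0$, where $0\le r<1$, and that
\begin{equation}
D\ge\frac{2\sqrt{M_1M_3}}{1-r}.
\label{threshold}
\end{equation}
Then $J>0$ in every nonconstant symmetric potential, of any period.}

The condition does not involve the potential. It covers wells so deep that the particle leaves them almost only by kicks, so the kicks cannot be treated as a perturbation. Instead we use the fact that the product $PQ$ is constant in equilibrium, however deep the wells. We show that under condition (\ref{threshold}), $J\le0$ forces it to be constant here too. Put
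\begin{eqnarray*}
u&=&\sqrt{PQ},\\
E(x,y)&=&\left[\sqrt{P(x)Q(x-y)}-\sqrt{P(x-y)Q(x)}\right]^2 .
\end{eqnarray*}
Since $P(x)Q(x-y)+P(x-y)Q(x)=E(x,y)+2u(x)u(x-y)$, Eq.~(\ref{pair}) becomes
\begin{equation}
2Duu'=2u\,{\cal K}u+\int K(y)E(x,y)\,dy-J\,(P+Q).
\label{local}
\end{equation}
The functions
\[
{\cal E}(y)=\int E(x,y)\,dx,\qquad U(y)=\int[u(x)-u(x-y)]^2dx
\]
are even and nonnegative. Integrating Eq.~(\ref{local}) gives
\begin{equation}
2J=\int_0^\infty\Delta(y)\,[{\cal E}(y)-U(y)]\,dy .
\label{exact3}
\end{equation}

Suppose that $J\le0$. The hypothesis on the tails gives $0\le\Delta\le S\le\Gamma\Delta$, with $\Gamma=(1+r)/(1-r)\ge1$. Write $Y=\int_0^\infty SU\,dy$. The absolute values of the last two terms of Eq.~(\ref{local}) have total integral at most
\begin{eqnarray}
\int_0^\infty\! S{\cal E}\,dy+2|J|
&\le&\Gamma\left(\int_0^\infty\!\Delta{\cal E}\,dy-2J\right)\nonumber\\
&=&\Gamma\int_0^\infty\!\Delta U\,dy\ \le\ \Gamma Y ,
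\label{source}
\end{eqnarray}
where the equality is Eq.~(\ref{exact3}). As this controls only an integral, we must test Eq.~(\ref{local}) against a bounded function. For a length $a$ to be chosen, let
\[
\chi=\min\left(1,\frac{a|u'|}{u}\right),\qquad I=\int u\,|u'|\,\chi\,dx .
\]
Take absolute values in Eq.~(\ref{local}), multiply by $\chi$ and integrate. The Schwarz inequality gives $\int({\cal K}u)^2dx\le M_1Y$, and $u\chi\le a|u'|$ gives $\int(u\chi)^2dx\le aI$. With Eq.~(\ref{source}) we obtain
\begin{equation}
2DI\le2\sqrt{aM_1YI}+\Gamma Y .
\label{energy}
\end{equation}

It remains to bound $Y$ by $I$. Divide the interval $[x-y,x]$ into a gentle part, where $a|u'|\le u$, and a steep part, where $a|u'|>u$. Let $I_1$ and $I_2$ be the integrals of $u|u'|\chi$ over these parts. On the gentle part the integrand is $au'^2$. The set of values that $u$ takes there has measure at most $\int|u'|\,dx\le\sqrt{yI_1/a}$. On the steep part the integrand is $u|u'|$. If the set of values taken there has measure $h$, then, these values $v$ being positive, $h^2/2\le\int v\,dv\le I_2$. Every value between $u(x-y)$ and $u(x)$ is taken on one of the two parts. Hence
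\begin{eqnarray*}
[u(x)-u(x-y)]^2&\le&\left(\sqrt{yI_1/a}+\sqrt{2I_2}\right)^2\\
&\le&(2+y/a)\,(I_1+I_2).
\end{eqnarray*}
Integration over $x$ gives $U(y)\le y(2+y/a)I$, and so
\begin{equation}
Y\le\left(M_2+\frac{M_3}{3a}\right)I .
\label{poincare}
\end{equation}

Let $M=\sqrt{M_1M_3}$, so that $M_2\le M$, and choose $a=\frac23\sqrt{M_3/M_1}$. Then $Y\le\frac32MI$ and $aM_1=\frac23M$. Equation~(\ref{energy}) becomes
\[
DI\le\left(1+\frac{3\Gamma}{4}\right)MI=\frac{7-r}{4(1-r)}\,MI .
\]
Under condition (\ref{threshold}) this forces $I=0$. Then $u$ is constant and $U=0$, so Eq.~(\ref{exact3}) and $J\le0$ give $\int_0^\infty\Delta{\cal E}\,dy=0$. As $\Delta>0$ for small $y$, ${\cal E}$ vanishes there, which means that $P/Q$ is constant. So $P$ is constant, and by Eq.~(\ref{flux}) so is $V$. This proves Result 2.

The condition $r<1$ cannot be relaxed to $r\le1$, since symmetric kicks give $J=0$. If the left tail exceeds the right tail at even one point, the conclusion fails at all high temperatures. This follows from Eq.~(\ref{longperiod}) and our next result.

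{\em Result 3. Fix $\nu$ and $\ell$, and let $h_-=\inf H_\ell$ and $h_+=\sup H_\ell$. Let $g$ be a continuous function on $[\alpha_1,\alpha_2]$, $\alpha_1>0$, with values in $[h_-,h_+]$, and let $\epsilon>0$. There is a symmetric potential $W$ of period $\ell$ such that, for all sufficiently large $D$, the current in the potential $V=\alpha DW$ satisfies
\[
|J-g(\alpha)|<\epsilon\quad\mbox{for all }\alpha\in[\alpha_1,\alpha_2].
\]
Conversely, if $m=0$, then $h_-\le J\le h_+$ for every symmetric potential of period $\ell$ and every $D\ge0$.}

The converse follows at once from Eq.~(\ref{exact2}), and from continuity at $D=0$. For the construction, first fix $W$. Equation~(\ref{flux}) reads
\[
\left(e^{\alpha W}P\right)'=D^{-1}e^{\alpha W}({\cal K}P-J).
\]
Here $\int|{\cal K}P|\,dx\le2M_1$, and $|J|\le\sup|K_\ell|$ by Result 1. So as $D\to\infty$ the density $P$ converges, uniformly in $x$ and $\alpha$, to the normalized density $p\propto e^{-\alpha W}$. Likewise $Q$ converges to $q\propto e^{\alpha W}$. By Eq.~(\ref{exact2}), $J$ converges uniformly to
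\begin{eqnarray}
J_\infty(\alpha)&=&\int\!\!\int H_\ell(x-z)\,q(x)p(z)\,dx\,dz\nonumber\\
&&-\ \frac{m\ell}{\int e^{\alpha W}dx\int e^{-\alpha W}dx}.
\label{hot}
\end{eqnarray}
It is enough to make $J_\infty$ close to $g$ with an even step function $W$. Smoothing the steps over a short enough distance changes Eq.~(\ref{hot}) arbitrarily little, uniformly in $\alpha$.

Choose distinct continuity points $y_+$ and $y_-$ of $H_\ell$ in $(0,\ell/2)$, with $H_\ell(y_\pm)$ close to $h_\pm$. In terms of $w=e^\alpha/(1+e^\alpha)$, write
\[
g(\alpha)=\theta(w)\,h_++[1-\theta(w)]\,h_- ,
\]
and extend $\theta$ to a continuous map of $[0,1]$ into itself. Fix an integer $n$ and a small $\eta>0$. We give $W$ one well and two barriers in each half period. In the well, $|x|<\eta$, we set $W=-1/\eta$. Each barrier consists of adjacent steps of heights $k+1/\eta$, for $k=0,\ldots,n$. Step $k$ has width
\begin{eqnarray*}
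\eta{n\choose k}\,\theta(k/n)&\quad&\mbox{in the barrier at }y_+,\\
\eta{n\choose k}\,[1-\theta(k/n)]&\quad&\mbox{in the barrier at }y_- .
\end{eqnarray*}
We set $W=0$ elsewhere in $[0,\ell/2]$ and extend it evenly and periodically.

As $\eta\to0$ the last term of Eq.~(\ref{hot}) vanishes, $p$ concentrates at $0$, and $q$ concentrates at $\pm y_+$ and $\pm y_-$, all uniformly in $\alpha$. The share of $q$ at $\pm y_+$ tends to
\begin{eqnarray*}
B_n(w)&=&(1+e^\alpha)^{-n}\sum_k{n\choose k}\theta(k/n)\,e^{k\alpha}\\
&=&\sum_k{n\choose k}\theta(k/n)\,w^k(1-w)^{n-k}.
\end{eqnarray*}
Therefore $J_\infty\to B_nH_\ell(y_+)+(1-B_n)H_\ell(y_-)$. But $B_n$ is the Bernstein polynomial of $\theta$, which converges uniformly to $\theta$ as $n\to\infty$. Choosing in turn $y_\pm$, $n$, $\eta$, the smoothing and $D$ proves Result 3.

If the tails cross and $\ell$ is large, then $h_-<0<h_+$. We may take $g$ to change sign at any finite set of strengths, and the current will reverse as close to each of them as we please. For the noise (\ref{twokick}), $\Delta=-\lambda$ on $(0,b)$ and $\Delta=\lambda$ on $(b,2b)$. For any $\ell\ge4b$, the curves that symmetric potentials can approximate are then {\em exactly} the continuous ones with $|g|\le\lambda/2$. Although the third moment is positive, the available currents are equally large in the two directions.

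For this noise a high temperature is not essential. Suppose that $m=0$ and that all kicks are integer multiples of $b$. Measure lengths in units of $\ell$. The stationary state on the circle, and hence the current, depends on $b$ only through $b/\ell$ modulo $1$, and on the temperature only through $D/\ell^2$. Replacing $1/\ell$ by $1/\ell+N/b$, with $N$ a large integer, leaves the first unchanged and makes the second large. Every curve in Result 3 can therefore be approximated at {\em any} given $D>0$ by a potential of shorter period. The same observation shows that in a fixed symmetric potential $J$ is an odd periodic function of $b$. So the decay at large kick size predicted by the truncated expansion of Ref.~\cite{lahiri} does not persist.

We now come to zero temperature, where a single well per period is enough to reverse the drift. Consider
\begin{equation}
V'(x)=A\sin\frac{2\pi x}{\ell}\,\sin^2\frac{\pi x}{d},\qquad\ell=2nd ,
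\label{terrace}
\end{equation}
with $A>0$ and $n$ an integer. This symmetric potential rises monotonically from $x=0$ to $x=\ell/2$. The force vanishes at the multiples of $d$, which we call terraces.

{\em Result 4. In each of the following cases, for all large $A$, the potential (\ref{terrace}) gives $J<0$ at $D=0$, and hence at all sufficiently small $D>0$.

(a) $m>0$, no kick to the right is longer than some $b$, and $d$ and $n$ are chosen so that $T_-(d)>0$ and $nd>b$.

(b) The noise is (\ref{twokick}), $d=4b/5$, and $n\ge10$ is even.}

In case (a) the velocity between kicks is $-m<0$ at each terrace. The particle can therefore pass a terrace to the right only by a kick \cite{hondou}. Without kicks it slides from $\ell/2$ to $0$ in the time
\[
\tau_A=\int_0^{\ell/2}\frac{dx}{m+V'(x)},
\]
which tends to zero as $A\to\infty$. Start at $x=0$ and fix $t$. Consider the event that all gaps between successive kicks up to time $t$ exceed $\tau_A$. Its probability tends to one. On this event, a particle with $x\le k\ell$ just before one kick, $k$ an integer, again has $x\le k\ell$ just before the next, because $b<\ell/2$.

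Group the kicks into consecutive blocks of $2n$. Let $C_t$ count the blocks completed by time $t$ in which every kick is to the left and longer than $d$. Each kick in such a block lowers the bound on $x$ by one terrace, so the block lowers $k$ by one. Thus $x(t)\le b-\ell C_t$ on our event. In all cases $x(t)$ is at most $b+d$ times the number of kicks, a bound independent of $A$. It follows that
\[
\limsup_{A\to\infty}\,\langle x(t)\rangle\le b-\ell\,\langle C_t\rangle .
\]
Since $T_-(d)>0$, we can choose $t$ to make the right side less than $-\ell$. Then Eq.~(\ref{rotation}) gives $J<0$ for large $A$. This holds however rare the kicks to the left are, whereas Result 1 gives $J\ge0$ if there are none.

In case (b) the terraces are fixed points, and the kicks are $-\frac54d$ and $\frac52d$. A kick from a terrace lands strictly between two terraces. As $A\to\infty$ it is followed by an instantaneous slide to the lower of the two, so the motion converges to a Markov chain on the terraces. The displacement is at most $3d$ per kick, so mean displacements converge too. By Eq.~(\ref{rotation}), $J$ converges to the current $J_c$ of the chain.

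Let $\rho_j=\rho_{j+2n}$ be stationary probabilities of the terraces $jd$. Counting the transitions across the gap between $j$ and $j+1$ gives
\begin{eqnarray}
J_c/\lambda&=&\rho_{j-1}+\rho_j-2(\rho_{j+1}+\rho_{j+2}),
\label{up}\\
J_c/\lambda&=&\rho_{j-2}+\rho_{j-1}+\rho_j-2\rho_{j+1},
\label{down}
\end{eqnarray}
for $0\le j<n$ and for $n\le j<2n$ respectively. Suppose that $J_c\ge0$. Let $c=5/4$ and
\[
N_j=\max(\rho_j,\ c\rho_{j-1},\ c^2\rho_{j-2}).
\]
Both equations imply $\rho_{j+1}\le\frac12(1+c^{-1}+c^{-2})N_j\le cN_j$. Hence $N_{j+1}\le cN_j$ for all $j$. In particular $N_1>0$, since otherwise every $\rho_j$ would vanish. By Eq.~(\ref{up}), the sum $\rho_{j-1}+\rho_j$ is at least halved when $j$ increases by two, for $0\le j<n$. Starting from $j=0$ and from $j=1$, we find $N_{n+1}\le2c^2\,2^{-n/2}N_1$. Going once around the circle,
\[
N_1=N_{2n+1}\le c^nN_{n+1}\le\frac{25}{8}\left(\frac{25}{32}\right)^{n/2}N_1 .
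\]
The factor on the right is less than one for $n\ge10$, a contradiction. So $J_c<0$, and Result 4 is proved.

In case (b) the ratio $b/\ell=5/(8n)$ is as small as we like. Kicks that are short compared with the period are therefore not enough to justify the third-moment rule, even in a single well. The force must also vary slowly on the scale of a kick.

We can now classify bounded kicks. {\em Let $\nu$ have bounded support, let $V$ range over the nonconstant symmetric potentials of all periods, and let $D$ range over the positive temperatures. If $\nu$ is symmetric, $J$ is always zero. If all kicks have one sign, $J$ always has that sign. In every other case $J$ takes both signs.} The first statement follows by reflection, and the second is part of Result 1. In the remaining case $\Delta$ is not identically zero. It is right continuous, so after a reflection we may assume that it is positive on an interval. Result 3 and Eq.~(\ref{longperiod}) then give a positive current. If $\Delta$ is negative somewhere, they also give a negative one. Otherwise $m=\int_0^\infty\Delta\,dy>0$, and Result 4(a) applies because some kicks are to the left.

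These predictions could be tested with a colloidal particle in a programmable optical potential. Apply kicks $+b$ and $-b$ at rates $\lambda_+>\lambda_->0$, together with the constant force that cancels their mean. The kicks alone would give a diffusion constant $D_k=(\lambda_++\lambda_-)b^2/2$. By Result 2, no symmetric potential can send the particle to the left once
\[
D\ge\frac{4D_k}{1-\lambda_-/\lambda_+}.
\]
By Result 4(a), a steep terraced potential does send it to the left when $D$ is small. In that potential the current must therefore reverse on heating, at a temperature below this value, and it cannot reverse again above it.

In conclusion, the tails of the kick distribution determine the possible currents and, at high temperature, whether a symmetric potential can change their direction. Tail sums like $K_\ell$ have appeared before in the limits of weak noise and rare kicks \cite{pdcs,bialas}. Equations~(\ref{exact1}) and (\ref{exact2}) need neither limit. The closest recent work is that of Bia\l as, H\"anggi and Spiechowicz \cite{bhs}. Using simulations and a model of jumps and relaxation, they found motion against both the mean and the skewness of skew-normal kicks comparable in length to the period. Result 4(b) proves drift against the skewness for arbitrarily short kicks, and Result 2 excludes it for a whole class of noises. Designed and multiple reversals are known in other ratchets \cite{reimann,kostur}. Result 3 prescribes the entire curve, with a symmetric potential and fixed kicks. We have not settled the borderline case $\sup T_-/T_+=1$ at high temperature, the best constant in Eq.~(\ref{threshold}), or the classification for unbounded kicks or at one fixed low temperature.

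\begin{references}
\bibitem{fnreg}
With positive probability no kick arrives in a unit of time, and the transition density of the remaining diffusion on the circle has a positive lower bound. This gives uniqueness (Doeblin's condition) and positivity. Equation~(\ref{flux}) holds at first in the sense of distributions. It expresses $P'$ through $P$, so smoothness follows by iteration.
\end{references}

\end{document}
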